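\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Qpb}{\bar{\mathbb{Q}}_p}
\newcommand{\Fpb}{\bar{\mathbb{F}}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}
\title{Local Indecomposability in Parallel Weight Two\\ over Arbitrary Totally Real Fields}
\author{Claude}
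\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a non CM Hilbert newform of parallel weight two which is not supersingular at a prime $\p\mid p$. Without assuming that an abelian variety is attached to $f$, we prove that at least one of its $p$-adic Galois representations is indecomposable at $\p$. All of them are indecomposable if the adjoint Hecke field has a single prime over $p$. This settles Greenberg's question for parallel weight two forms with rational eigenvalues over every totally real field. For forms coming from a Shimura curve, we prove non-splitting at each embedding of $F_\p$ separately.
\end{abstract}

This paper concerns a question of Greenberg: is the $p$-adic Galois representation of an ordinary eigenform without complex multiplication indecomposable at $p$? For elliptic curves the answer is yes, by Serre \cite{Se}. Emerton \cite{Em} and Ghate \cite{Gh} extended his argument to elliptic newforms of weight two, assuming that the representation splits for all primes of the Hecke field over $p$. There are generic results in Hida families \cite{GV,BGV}, and results for certain residually dihedral forms \cite{CWE}. For an individual Hilbert modular form, the strongest published result we know is that of Zhao \cite{Zh}, which builds on work of Hida \cite{H13}.

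To state it, let $F$ be a totally real field and $f$ a cuspidal Hilbert newform over $F$ of parallel weight two. Write $\pi=\otimes\pi_v$ for its unitary automorphic representation, $\psi$ for its central character, $a_v$ for its Hecke eigenvalues and $K_f$ for its Hecke field. Fix a prime $\p$ of $F$ over $p$, with decomposition and inertia groups $D_\p\supset I_\p$. For each prime $\lambda\mid p$ of $K_f$ we have the Galois representation $\rho_{f,\lambda}$. We call $f$ \emph{nearly ordinary} at $(\p,\lambda)$ if $\rho_{f,\lambda}|_{D_\p}\otimes\Qpb$ has a one dimensional quotient on which $I_\p$ acts through a finite group. Zhao proves that $\rho_{f,\lambda}|_{I_\p}$ is indecomposable when $f$ is nearly ordinary, has no complex multiplication, and satisfies
\begin{center}
(JL)\quad $[F:\Q]$ is odd, or $\pi_v$ is square integrable at some finite place $v$.
\end{center}
This condition supplies an abelian variety attached to $f$. Without it, the existence of the abelian variety is an open problem even when $K_f=\Q$; see \cite{Bl} for a conditional construction.

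We say that $f$ is \emph{supersingular} at $\p$ if $\pi_\p$ is supercuspidal, or is a principal series $\pi(\mu_1,\mu_2)$ with $\mu_1/\mu_2$ of finite order. A nearly ordinary form is not supersingular. Let $K_f^{\rm ad}\subset K_f$ be the field generated by the numbers $a_v^2/\psi(v)$ for $v$ prime to the level. Consider the statement
\begin{center}
(Ind$_\lambda$)\quad $\rho_{f,\lambda}\otimes\Qpb$ is indecomposable on every open subgroup of $I_\p$.
\end{center}
Our result, in which $F$, $p$ and the level are arbitrary, is the following.

\begin{theorem}\label{main}
Assume that $f$ has no complex multiplication and is not supersingular at $\p$.
\begin{enumerate}
\item {\rm (Ind$_\lambda$)} holds for at least one prime $\lambda\mid p$ of $K_f$.
\item If $K_f^{\rm ad}$ has only one prime over $p$, for instance if $K_f=\Q$, then {\rm (Ind$_\lambda$)} holds for every $\lambda\mid p$.
\item If {\rm (JL)} holds, then {\rm (Ind$_\lambda$)} holds for every $\lambda\mid p$. If moreover $\pi_\p$ is a principal series, then there is no embedding of $F_\p$ at which the Hodge line of $\rho_{f,\lambda}$ is stable under Frobenius.
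\end{enumerate}
\end{theorem}

Parts 1 and 2 are the main point, since they do not assume (JL). Part 3 contains Zhao's theorem. In the nearly ordinary, potentially crystalline case the extension class has one coordinate for each embedding of $F_\p$. Zhao's theorem says that some coordinate is nonzero, and part 3 says that all are. The supersingular case has to be excluded (Remark \ref{sharp}).

One expects (Ind$_\lambda$) for every $\lambda$, and we fall short of this in one situation. If (JL) fails and $K_f^{\rm ad}$ has several primes over $p$, we obtain it only for the primes $\lambda$ over one of them. We prove nothing in higher weight.

Serre's argument lifts the Frobenius endomorphism of an abelian variety to characteristic zero. Having no abelian variety, we lift a line bundle on a Shimura surface whose $H^2$ contains $\rho_{f,\lambda}\otimes\rho_{f,\lambda}$ up to twist. Blasius \cite{Bl} also replaces the missing abelian variety by the $H^2$ of a surface. Two ingredients are needed.
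\begin{enumerate}
\item A substitute for the identity endomorphism. In Section 2 we obtain a divisor class from an involution of the surface and the Lefschetz $(1,1)$ theorem, in the spirit of \cite{Od,MR}.
\item A substitute for Frobenius. We pull this class back by a partial Frobenius of the special fiber. Partial Frobenius maps and their congruence relations are used in \cite{Ne}; Section 3 gives the version we need, in which $p$ may ramify. Tian and Xiao \cite{TX} construct extra cycles at inert primes by a different method.
\end{enumerate}
In Section 4 we show that local splitting would make the new class lift, which is impossible. Section 5 proves the refinement in part 3 by a transcendence argument, independently of the indecomposability theorems of \cite{H13,Zh}. Section 6 completes the proof and gives an application.

\medskip
\noindent\textbf{Notations}: We fix embeddings $\Qb\subset\C$ and $\Qb\subset\Qpb$. The absolute Galois group of a field $k$ is $G_k$. The norm of a prime $v$ is $q_v$, and $q=q_\p$. A hat denotes finite adelic points. We write $\NS$ for the geometric N\'eron--Severi group tensored with $\Q$.

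\tableofcontents

\section{Local Galois representations of weight two}

For $\sigma:K_f\to\Qb$, inducing the prime $\lambda$, let $V_\sigma$ be the dual of $\rho_{f,\lambda}\otimes_\sigma\Qpb$. We use two standard facts.
\begin{itemize}
\item[(F1)] $V_\sigma|_{D_\p}$ is potentially semistable, its Hodge filtration has jumps $0,1$ at every embedding, and its Frobenius semisimple Weil--Deligne representation corresponds to $\pi^\sigma_\p$ \cite[Theorem 1]{Sk}.
\item[(F2)] If $f$ has no complex multiplication, then $V_\sigma$ is irreducible on every open subgroup of $G_F$.
\end{itemize}
For (F2), recall that $V_\sigma$ is irreducible \cite{Ta}. If it became reducible on an open subgroup, it would be induced or have finite projective image. The first case is complex multiplication, and the second contradicts (F1).

From now on $f$ has no complex multiplication and is not supersingular at $\p$. Suppose that $\pi_\p$ is a principal series, and let $\cK/F_\p$ be a finite extension over which $V_\sigma$ is crystalline. Let $\cK_0$ be its maximal subfield unramified over $\Q_p$. For a $\Q_p$-embedding $\tau:\cK\to\Qpb$, put
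\[
D_\tau=D_{\rm cris}(V_\sigma|_{G_\cK})\otimes_{\cK_0\otimes\Qpb,\,\tau\otimes1}\Qpb .
\]
This plane carries the linear Frobenius $\phi=\varphi^{[\cK_0:\Q_p]}$ and the \emph{Hodge line} $\Fil_\tau$. By (F1), the ratio of the eigenvalues of $\phi$ is not a root of unity.

We call $V_\sigma$ \emph{potentially split} if it is a sum of two characters on some open subgroup of $D_\p$.

\begin{lemma}\label{local}
\begin{enumerate}
\item If {\rm (Ind$_\lambda$)} fails, then $V_\sigma$ is potentially split.
\item If $\pi_\p$ is special, then $V_\sigma$ is not potentially split.
\item Whether $V_\sigma$ is potentially split depends only on the prime of $K_f^{\rm ad}$ induced by $\sigma$.
\item If $\pi_\p$ is a principal series and $\cK$ is as above, then $V_\sigma|_{G_\cK}$ is decomposable if and only if $\Fil_\tau$ is $\phi$-stable for all $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For some finite $\cK/F_\p$, the inertia group of $\cK$ acts by a sum of two characters. If they were equal, $\End(V_\sigma)$ would be unramified over $\cK$, contrary to (F1). So there are exactly two eigenlines, and $G_\cK$ permutes them.

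(2) A sum of de Rham characters is potentially crystalline, whereas the monodromy operator is nonzero by (F1).

(3) The property says that the Zariski closure of the image of $D_\p$ in $PGL(V_\sigma)\subset GL(\End(V_\sigma))$ has a torus as identity component. So it depends only on the representation $\End(V_\sigma)$, and is unchanged when $\sigma$ is composed with an element of $G_{\Q_p}$. The semisimple representation $\End(V_\sigma)$ of $G_F$ has Frobenius traces $\sigma(a_v^2/\psi(v))/q_v$, so it depends only on $\sigma|_{K_f^{\rm ad}}$.

(4) A nontrivial decomposition of the $\varphi$-module must be the decomposition into the two eigenspaces of $\phi$. This respects the filtration exactly when every $\Fil_\tau$ is an eigenline. Now use the full faithfulness of $D_{\rm cris}$.
\end{proof}

\section{A quaternionic Shimura surface}

In Sections 2--4 we make the following assumption, which will be arranged by base change.
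\begin{itemize}
\item[(U)] $F\neq\Q$, and $\pi$ is unramified at all finite places and has trivial central character.
\end{itemize}
Embed $F$ in $\Qb$ so that $\p$ is the prime induced by $\Qb\subset\Qpb$. Let $\alpha,\beta$ be the roots of $x^2-a_\p x+q$. Then $\alpha/\beta$ is not a root of unity.

Choose a totally real quadratic extension $L/F$ in which $\p$ splits, with nontrivial automorphism $s$. The two $F$-embeddings $\tau_1,\tau_2:L\to\Qb$ induce the two primes $\p_1,\p_2$ over $\p$. Let $\Pi$ be the base change of $\pi$ to $L$. By (F2) it is cuspidal and has no nontrivial self twist. Its eigenvalues $b_v$ generate a totally real field $K\subset K_f$, and
\[
b_{s(v)}=b_v,\qquad b_{\p_1}=a_\p .
\]
An embedding $\sigma$ of a subfield of $K_f$ will always be extended to $K_f$ in some way, so that $V_\sigma$ makes sense.

Let $B_0$ be a quaternion algebra over $F$ which is split at the given real place and ramified at the other real places. We take it to be ramified at no finite place if $[F:\Q]$ is odd, and at exactly one, inert in $L$, if $[F:\Q]$ is even. Then $B=B_0\otimes_FL$ is split at all finite places, and its split real places are $\tau_1,\tau_2$. The automorphism $s$ acts on $B$ and exchanges the two factors $M_2(\R)$ of $B\otimes\R$. Let $U\subset\widehat B^\times$ be the unit group of a maximal order, and set
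\[
Y(\C)=B^\times\backslash(\C-\R)^2\times\widehat B^\times/\widehat L^\times U .
\]
This is a projective surface with quotient singularities, and it has a canonical model over a number field.

Let $P\subset H^2(Y,\Q)$ be the Hecke isotypic subspace of the Galois orbit of $\Pi$. It is a $K$-vector space on which $T_v$ acts as $b_v$. By the Jacquet--Langlands correspondence and Matsushima's formula, $\dim_KP=4$. Each $P\otimes_{K,\sigma}\C$ is a sum of four lines, represented by harmonic forms which are multiples of
\begin{equation}\label{types}
dz_1\wedge dz_2,\qquad dz_1\wedge d\bar z_2,\qquad d\bar z_1\wedge dz_2,\qquad d\bar z_1\wedge d\bar z_2 .
\end{equation}
On an open subgroup of $G_L$, the representation $P\otimes_{K,\sigma}\Qpb$ is the tensor product of the conjugates of $V_\sigma|_{G_L}$ by $\tau_1$ and $\tau_2$. This is due to Langlands and Reimann up to semisimplification, and semisimplicity in the non CM case is due to Nekov\'a\v r; see \cite{Ne}. Both conjugates are isomorphic to $V_\sigma$, because $V_\sigma$ extends to $G_F$. Hence, on an open subgroup of $G_F$,
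\begin{equation}\label{galois}
P\otimes_{K,\sigma}\Qpb(1)\cong\End(V_\sigma).
\end{equation}

\begin{proposition}\label{hodge}
There is a $K$-line $P'\subset P$ consisting of classes of type $(1,1)$.
\end{proposition}

\begin{proof}
Maximal orders are locally conjugate, so $s(U)=g_0Ug_0^{-1}$ for some $g_0\in\widehat B^\times$. The formula
\[
\theta[z_1,z_2,g]=[z_2,z_1,s(g)g_0]
\]
defines a holomorphic automorphism of $Y$. The element $s(g_0)g_0$ normalizes $U$, so it lies in $\widehat L^\times U$. Thus $\theta^2=1$. Since $\theta$ conjugates $T_v$ into $T_{s(v)}$, the map $\theta^*$ preserves $P$ and is $K$-linear on it.

On $P\otimes_{K,\sigma}\C$, the map $\theta^*$ exchanges the two middle lines of (\ref{types}). The outer lines are complex conjugate, so it acts on both by the same sign $\epsilon_\sigma$. Then $\sigma(\mathrm{tr}_K\theta^*)=2\epsilon_\sigma$, and so $\epsilon_\sigma=\epsilon$ is independent of $\sigma$. Take for $P'$ the eigenspace of $\theta^*$ with eigenvalue $-\epsilon$.
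\end{proof}

\section{A unitary Shimura surface and its partial Frobenius}

To obtain a smooth integral model we pass to a unitary group, as in \cite{Ca,HT}. Choose an imaginary quadratic field $E_0\subset\Qb$ in which $p=u\bar u$ splits, where $u$ is induced by $\Qb\subset\Qpb$. The field $E=LE_0$ embeds in $B$. As a right $E$-vector space with the reduced norm, $B$ is a hermitian plane. It has signature $(1,1)$ at $\tau_1,\tau_2$ and is positive definite at the other real places.

Let $G'$ be its group of similitudes with rational multiplier. Its derived group is the norm one group $B^1$, its adjoint group is $B^\times/L^\times$, and
\[
G'(\Q_p)=\Q_p^\times\times\prod_{v\mid p}B_v^\times .
\]
Put $U^1=U\cap\widehat B^1$. Choose a neat compact open subgroup $U'=\prod U'_\ell$ of $G'(\widehat\Q)$ which is normalized by $U^1$, maps into the image of $U$ in the adjoint group, and has $U'_p=\Z_p^\times\times U_p$. Let $\Sigma\ni p$ be a finite set of primes outside which $U'_\ell$ is hyperspecial and contains $U^1_\ell$.

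Let $\cO\subset\Qpb$ be the integer ring of $F_\p$, with uniformizer $\varpi$. Consider the moduli problem over $\cO$ of quadruples $(A,\iota,\nu,\bar\eta)$, up to prime-to-$p$ isogeny, where:
\begin{enumerate}
\item $A$ is an abelian scheme of dimension $[E:\Q]$ with an action $\iota$ of $\cO_E\otimes\Z_{(p)}$;
\item $\nu$ is a prime-to-$p$ polarization, given up to positive elements of $\Z_{(p)}^\times$, which induces complex conjugation on $E$;
\item the $u$-part of $\mathrm{Lie}(A)$ is a sum of two line bundles, on which $\cO_L$ acts through $\tau_1$ and $\tau_2$;
\item $\bar\eta$ is a level structure for the prime-to-$p$ part of $U'$.
\end{enumerate}
As in \cite[\S5]{Ko} and \cite[\S III.4]{HT}, it is represented by a quasi-projective scheme $\cX$. Its generic fiber is the Shimura surface $X$ of $G'$ of level $U'$. Indeed, the Hasse principle holds for similitude groups in an even number of variables \cite[\S7]{Ko}, and the self-dual lattice at $p$ is unique up to isomorphism because $p$ splits in $E_0$. Projection to the adjoint group gives a finite morphism over $\Qb$,
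\[
j:X\longrightarrow Y .
\]

\begin{lemma}
The scheme $\cX$ is smooth and projective of relative dimension two over $\cO$.
\end{lemma}

\begin{proof}
The polarization identifies $A[\bar u^\infty]$ with the dual of $A[u^\infty]$. By condition 3,
\[
A[u^\infty]=\cG_1\times\cG_2\times(\text{an \'etale group}),
\]
where the $\p_i$-part $\cG_i$ is a one dimensional Barsotti--Tate $\cO$-module of $\cO$-height two, and $\cO$ acts on its Lie algebra through the structure map. By the Serre--Tate theorem, deforming a point of $\cX(\Fpb)$ is the same as deforming $\cG_1$ and $\cG_2$. By Lubin--Tate and Drinfeld \cite{Dr}, each has a formally smooth deformation space with one parameter $t_i$. This gives smoothness. It also shows that the \emph{ordinary} points, where $\cG_1$ is not connected, are dense in the special fiber.

Consider a semistable degeneration of $A$. The rational cocharacter group of its toric part is an $E$-vector space, of dimension $r$ say. The $u$-part of the Lie algebra of this torus has dimension $r[L:\Q]\ge4r$, and this is at most $2$. So $r=0$, and the valuative criterion of properness holds.
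\end{proof}

Let $x=(A,\iota,\nu,\bar\eta)$, and let $C\subset\cG_1[\varpi]$ be a finite flat $\cO$-submodule scheme. Let $C^\perp\subset A[\bar u]$ be its annihilator under the Weil pairing on $A[p]$. Then $p\nu$ descends to a prime-to-$p$ polarization of $A/(C\oplus C^\perp)$. We write $x_C$ for the resulting quadruple, in which $\cG_1$ is replaced by $\cG_1/C$. We use this construction in three ways.
\begin{itemize}
\item On the generic fiber, $x\mapsto\sum_Cx_C$, summed over the $q+1$ submodules of order $q$, is a Hecke correspondence $T$. On cohomology, $Tj^*=j^*T_{\p_1}$.
\item Taking $C=\cG_1[\varpi]$ and then $C=0$ gives an automorphism $R$ of $\cX$. On $X$ it is the action of a central element of $G'(\Q_p)$, so $j\circ R=j$.
\item On the special fiber, take for $C$ the kernel of the $q$-Frobenius of $\cG_1$. It has order $q$ and is killed by $\varpi$. Since $\cG_1/C=\cG_1^{(q)}$, condition 3 is preserved. We obtain an endomorphism $\Phi$ of $\bar X=\cX\otimes\Fpb$, the \emph{partial Frobenius}.
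\end{itemize}
The map $\Phi$ commutes with $R$ and with the prime-to-$p$ Hecke action. If $C$ has order $q$ and $C'=\cG_1[\varpi]/C$, then
\begin{equation}\label{twostep}
(x_C)_{C'}=Rx .
\end{equation}

\begin{proposition}\label{congruence}
The morphism $\Phi$ is bijective, finite and flat of degree $q$. Suppose that $Z\in\NS(X)\otimes\Qb$ satisfies $R^*Z=Z$ and $TZ=a_\p Z$. Then its specialization $\bar Z$ satisfies
\[
(\Phi^*-\alpha)(\Phi^*-\beta)\bar Z=0 .
\]
\end{proposition}

\begin{proof}
Over $\Fpb$, the only $\cO$-submodule schemes of order $q$ in $\cG_1[\varpi]$ are the kernel of Frobenius and, at an ordinary point, the \'etale part. By (\ref{twostep}), we recover $Rx$ from $\Phi x$ by using the \'etale submodule if $x$ is ordinary, and the unique submodule of order $q$ otherwise. So $\Phi$ is injective on points. In suitable formal coordinates it is $(t_1,t_2)\mapsto(t_1^q,t_2)$, because it replaces $\cG_1$ by $\cG_1^{(q)}$ and preserves $\cG_2$. The first assertion follows.

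If $C$ is \'etale, then $C'$ is the kernel of Frobenius, so $\Phi(x_C)=Rx$. Hence the specialization of the cycle $T$ is supported on the union of
\[
\Gamma_1=\{(x,\Phi x)\},\qquad\Gamma_2=\{(R^{-1}\Phi y,y)\}.
\]
These have degrees $1$ and $q$ over the first factor. Take a general ordinary point of any component of $\bar X$, and lift it to a point $x$ in characteristic zero. Of the $q+1$ submodules $C$ at $x$, one has connected closure and the other $q$ have \'etale closure. So one of the points $(x,x_C)$ specializes into $\Gamma_1$, and $q$ of them specialize into $\Gamma_2$. Therefore $T$ specializes to $\Gamma_1+\Gamma_2$.

It follows that $a_\p\bar Z=\Phi^*\bar Z+\Phi_*\bar Z$. On the finite dimensional space $\NS(\bar X)$ we have $\Phi_*\Phi^*=q$, hence $\Phi^*\Phi_*=q$. Applying $\Phi^*$ gives the relation.
\end{proof}

\section{Lifting divisor classes}

Let $X^0$ be the neutral geometric component of $X$, and $\bar X^0$ the corresponding component of $\bar X$. For a prime $v$ of $L$ not over $\Sigma$, let $t_v$ be the Hecke correspondence of $\mathrm{diag}(\varpi_v,\varpi_v^{-1})\in B^1_v\cong SL_2(L_v)$. It is its own transpose. The $t_v$ and the action of $U^1$, which factors through a finite group, extend to finite \'etale correspondences on $\cX$. They commute with $\Phi$. By strong approximation for $B^1$, they preserve $X^0$.

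The coset representatives for $t_v$ can be chosen in $B^1_v$, and they correspond to the vertices at distance two in the tree of $B^1_v$. Hence
\[
t_vj^*=j^*(T_v^2-q_v-1).
\]
Let $K_0\subset K$ be the image of the homomorphism $\Q[\{t_v\}]\to K$ given by $t_v\mapsto b_v^2-q_v-1$. Let
\[
M\subset H^2(X^0,\Q)^{U^1}
\]
be the subspace killed by its kernel. It is a vector space over the field $K_0$.

The $t_v$ commute and are self-adjoint for the Petersson product, so they act semisimply. Thus $M$ is the image of a projector $e$, which is the average over $U^1$ times a rational polynomial in the $t_v$. This algebraic correspondence is its own transpose, and it acts on the special fiber too.

\begin{proposition}\label{piece}
For each $\sigma:K\to\Qb$, pullback along $j|_{X^0}$ gives an isomorphism of eigenspaces
\[
P\otimes_{K,\sigma}\Qb\;\cong\;M\otimes_{K_0,\sigma}\Qb .
\]
\end{proposition}

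\begin{proof}
We may use complex coefficients. The reduced norm indexes the components of $Y$ by a finite abelian group, whose characters $\chi$ we view as functions on $Y$. Suppose that a class $\xi$ in the source pulls back to zero. Then it vanishes on the component $j(X^0)$, so $\sum_\chi c_\chi\,\chi\cdot\xi=0$ for certain roots of unity $c_\chi$. The terms belong to the pairwise distinct representations $\Pi^\sigma\otimes\chi$. Hence $\xi=0$.

For surjectivity, let $\mathfrak D\subset(\C-\R)^2$ be the component which uniformizes $X^0$. Put
\[
\mathbb H=\varinjlim_\Gamma H^2(\Gamma\backslash\mathfrak D,\C),
\]
where $\Gamma$ runs over the congruence subgroups of $B^1$. This is a smooth $\widehat B^1$-module containing $H^2(X^0,\C)$. The tower of the $\Gamma\backslash\mathfrak D$ is a connected component of the Shimura tower of $B^\times$ \cite[\S2.1]{De}. So restriction gives a $\widehat B^1$-equivariant surjection
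\[
\bigoplus_{\Pi'}\Pi'_{\rm fin}\otimes H^2(\Pi'_\infty)\longrightarrow\mathbb H .
\]
Here $\Pi'$ runs over the automorphic representations of $B^\times$, and $H^2(\Pi'_\infty)$ is the relative Lie algebra cohomology in Matsushima's formula. The map remains surjective on $U^1$-invariants.

If $\Pi'_v$ has a nonzero $SL_2(\cO_{L_v})$-fixed vector, then some twist of it is unramified, so it embeds in a principal series. Since $SL_2(\cO_{L_v})$ is transitive on $\mathbb P^1(L_v)$, the fixed space is a line. Thus $\dim(\Pi'_{\rm fin})^{U^1}\le1$, and the $t_v$ act on this space by scalars.

Consequently every class in $M\otimes_{K_0,\sigma}\C$ is a sum of restrictions of $U^1$-invariant classes belonging to representations $\Pi'$ with the same $t_v$-eigenvalues as $\Pi^\sigma$. Such a $\Pi'$ has the same adjoint Satake parameters as $\Pi^\sigma$ at almost all places. In particular it is not one dimensional. Cuspidal representations of $GL_2$ with the same adjoint parameters at almost all places are twists of each other \cite[Theorem 4.1.2]{Ra}. So $\Pi'=\Pi^\sigma\otimes\chi$, and $\chi$ has finite order because the central characters do.

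The function $\chi\circ\mathrm{Nrd}$ is constant on our component of the tower. Dividing by it, we may assume $\Pi'=\Pi^\sigma$. The line of $U^1$-invariants in $\Pi^\sigma_{\rm fin}$ is the line of $U$-invariants, so the class comes from $P\otimes_{K,\sigma}\C$.
\end{proof}

We will use the following theorem of Berthelot and Ogus \cite[Theorem 3.8]{BO}, combined with Grothendieck's existence theorem. Let a smooth projective scheme over the integer ring of a $p$-adic field be given. If the crystalline Chern class of a line bundle on its special fiber lies in $\Fil^1H^2_{\rm dR}$ of the generic fiber, then a positive power of that line bundle lifts.

\begin{theorem}\label{surface}
Under assumption {\rm (U)}, some $V_\sigma$ is not potentially split.
\end{theorem}

\begin{proof}
Put $N=e\,\NS(X^0)$ and $\bar N=e\,\NS(\bar X^0)$. These are $K_0$-vector spaces, and specialization embeds $N$ in $\bar N$. By (\ref{galois}) and Proposition \ref{piece}, on an open subgroup of $G_F$ we have
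\begin{equation}\label{M}
M\otimes_\Q\Qpb(1)\cong\bigoplus_{\sigma:K_0\to\Qb}\End(V_\sigma).
\end{equation}

\emph{Step 1: $\dim_{K_0}N=1$.} Divisor classes are fixed by an open subgroup of $G_F$. By (F2) and Schur's lemma, $\dim_{K_0}N\le1$. Take a nonzero element of $P'\otimes_K\Qb$, formed with the inclusion $K\subset\Qb$, and let $Z$ be its pullback to $X$. By Proposition \ref{hodge} and the Lefschetz $(1,1)$ theorem, $Z\in\NS(X)\otimes\Qb$. By Proposition \ref{piece}, $Z|_{X^0}$ is a nonzero element of $N\otimes_{K_0}\Qb$. Note also that $R^*Z=Z$ and $TZ=a_\p Z$.

\emph{Step 2: if every $V_\sigma$ is potentially split, then $\bar N=N$.} Take a line bundle on $\bar X^0$ whose class lies in $\bar N$. Choose a finite extension $\cK/F_\p$ so large that $X^0$ is defined over $\cK$, the line bundle is defined over its residue field, (\ref{M}) holds on $G_\cK$, and every $V_\sigma$ decomposes on $G_\cK$. Then
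\[
M\otimes\Qpb(1)\cong\bigoplus_\sigma\,(1\oplus1\oplus\chi_\sigma\oplus\chi_\sigma^{-1})
\]
for crystalline characters $\chi_\sigma$ of $G_\cK$. By (F1), the linear Frobenius acts on $D_{\rm cris}(\chi_\sigma^{\pm1})$ by a conjugate of a nonzero power of $\alpha/\beta$. This scalar is not $1$.

By the crystalline comparison theorem \cite{Ts}, the Chern class of our line bundle is a Frobenius invariant element of $D_{\rm cris}(M\otimes\Qpb(1))$. It therefore lies in $D_{\rm cris}$ of the sum of the trivial characters, which is contained in $\Fil^0$. After removing the Tate twist, it lies in $\Fil^1H^2_{\rm dR}(X^0_\cK)$. So a power of the line bundle lifts, and $\bar N=N$.

\emph{Step 3: $\bar N\neq N$.} Suppose that $\bar N=N$. Choose $n\ge1$ such that $\Phi^n$ preserves $\bar X^0$. The map $(\Phi^n)^*$ commutes with $e$ and with the $t_v$. By Step 1, it acts on $\bar N$ as a scalar $c\in K_0$. The intersection form is nondegenerate on $\bar N$, since $e$ is self-adjoint, and $K_0$ acts by self-adjoint operators. As $\Phi^n$ has degree $q^n$, we get
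\[
c^2=q^n=\alpha^n\beta^n .
\]
On the other hand, Proposition \ref{congruence} gives
\[
\bigl((\Phi^n)^*-\alpha^n\bigr)\bigl((\Phi^n)^*-\beta^n\bigr)\bar Z=0 .
\]
Restricting to $\bar X^0$, where $\bar Z$ is nonzero, we find $c\in\{\alpha^n,\beta^n\}$. Hence $\alpha^n=\beta^n$, a contradiction.

Steps 2 and 3 together prove the theorem.
\end{proof}

\section{Frobenius eigendifferentials}

This section is independent of Sections 2--4, and we drop assumption (U) and the notation introduced there. When an abelian variety is available, transcendence lets us pass from some embedding to every embedding. Burungale, Skinner and Wan \cite{BSW} make a similar passage for $p$-adic logarithms of points. The argument below follows the classical pattern of an auxiliary function and a zero estimate, as in \cite{Wu}. Rigid primitives of invariant differentials on tubes also appear in \cite{DS}.

For an abelian variety $G/\Qb$ with good reduction $\bar G/\Fpb$, we identify $H^1_{\rm dR}(G)\otimes\Qpb$ with the crystalline cohomology of $\bar G$, taken over a finite field of definition and with scalars extended to $\Qpb$.

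\begin{proposition}\label{subgroup}
Let $S\subset\bar G$ be an abelian subvariety. Let $\omega\in H^0(G,\Omega^1)$ be defined over $\Qb$, and suppose that its crystalline class restricts to zero on $S$. Then there is a quotient $g:G\to G_1$ over $\Qb$ such that $\omega$ is pulled back from $G_1$ and $\bar g(S)=0$.
\end{proposition}

\begin{proof}
Let $G_1$ be the quotient by the largest abelian subvariety on which $\omega$ vanishes. Since $H^1(\bar g(S))\to H^1(S)$ is injective, we may replace $(G,S)$ by $(G_1,\bar g(S))$. So assume that $\omega$ vanishes on no nonzero abelian subvariety and that $b=\dim S\ge1$. We will derive a contradiction. Put $n=\dim G$. Since $\omega\ne0$, we have $b<n$.

Choose a number field $k$ over which everything is defined. Let $\cO$ be the integer ring of its closure in $\Qpb$, with uniformizer $\varpi$. Let $\cG/\cO$ be the abelian scheme extending $G$, and $\cI\subset\cO_\cG$ the ideal of $S$. Scale $\omega$ to be integral. Fix an embedding $\cG\subset\mathbb P^N$, defined over $k$ on the generic fiber, whose coordinate $X_0$ is a unit at the origin. Implied constants depend only on these data.

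\emph{Step 1: a primitive of $\omega$.} The rational crystalline cohomology of $S$ is the de Rham cohomology of its tube $]S[$ in the rigid generic fiber of $\cG$ \cite[\S1]{Be}. So $\omega=dh$ for a rigid analytic function $h$ on $]S[$. Normalize it by $h(0)=0$.

Cover $S$ by finitely many affine opens on which the $\cI$-adic completion of $\cO_\cG$ is $\Lambda[[y_1,\dots,y_{n-b}]]$. Here $\Lambda$ is a $p$-adically complete smooth $\cO$-algebra and $\cI=(\varpi,y)$. On such an open, write $h=\sum h_Iy^I$ with $h_I\in\Lambda[1/p]$. The derivatives $\partial h/\partial y_i$ are integral, so $\|h_I\|\le|I|$ for $I\neq0$, where $|p|=1/p$ and $|I|$ is the total degree.

On the closed tube $|y_i|\le|\varpi|$, the supremum norm of a series $\sum c_Iy^I$ is $\max\|c_I\|\,|\varpi|^{|I|}$. An element of $\Lambda[[y]]$ has norm at most $|\varpi|^m$ exactly when it lies in $\cI^m$.

Let $m$ be large and $a=\lceil\log m/\log p\rceil$. The terms of $p^ah$ of degree less than $m$ are integral, and the sum of the others has norm at most $|\varpi|^m$. By the previous paragraph, these local truncations glue to a section
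\[
h_m\in H^0(\cO_\cG/\cI^m).
\]
Its local lifts differ from $p^ah$ by at most $|\varpi|^m$ on the closed tube.

\emph{Step 2: the auxiliary function.} The conormal bundle of $S$ in $\bar G$ is trivial, and $\cI^i/\cI^{i+1}=\mathrm{Sym}^i(\cI/\cI^2)$. So $\cO_\cG/\cI^m$ is a successive extension of $O(m^{n-b+1})$ copies of $\cO_S$. Therefore, for $D\ge1$,
\begin{equation}\label{count}
\log\#H^0\bigl(\cO_\cG(D)/\cI^m\cO_\cG(D)\bigr)=O(D^bm^{n-b+1}).
\end{equation}
Since $b\ge1$, there is a real number $\kappa$ with
\[
\kappa(n-1)>n,\qquad\kappa(n-b-1)<n-b .
\]
Let $D\to\infty$, and put $T=\lceil D^\kappa\rceil$ and $m=\lceil T(\log T)^2\rceil$. Then (\ref{count}) is $o(D^nT^2)$.

Choose monomials $Q_1,\dots,Q_r$ of degree $D$, linearly independent on $G$, with $r\gg D^n$. By the pigeonhole principle there are integers $c_{il}$, not all zero and of absolute value at most $\exp(T)$, such that
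\[
\sum_{i=1}^r\sum_{l=0}^{T-1}c_{il}\,Q_i\,h_m^l=0\pmod{\cI^m}.
\]
Choose $k$-linear coordinates $z_1,\dots,z_n$ on $\mathrm{Lie}(G)$ with $\omega=dz_1$. A fixed small $p$-adic polydisc is mapped by $\exp_G$ into the closed tube, and $h\circ\exp_G=z_1$ on it. So the series
\[
\Psi(z)=\sum_{i,l}c_{il}\,\frac{Q_i}{X_0^D}(\exp_Gz)\,(p^az_1)^l\in k[[z]]
\]
is bounded by $|\varpi|^m$ on this polydisc. Its coefficients of degree at most $2T$ thus have $p$-adic absolute value at most $|\varpi|^m\exp(O(T))$.

The invariant derivations send each $X_i/X_0$ to a fixed polynomial over $k$ in these same functions. Also $D\le T$ and $p^{al}\le(pm)^T$. By the Leibniz rule, the coefficients of $\Psi$ of degree at most $2T$ have denominators and archimedean conjugates bounded by $\exp(O(T\log T))$. Since $m/(T\log T)\to\infty$, the product formula forces all of them to vanish.

\emph{Step 3: the zero estimate.} Let $l$ be minimal such that $Q=\sum_ic_{il}Q_i$ is nonzero. Divide $\Psi$ by $z_1^l$ and set $z_1=0$. We see that $Q$ vanishes at the origin to order greater than $T$ along $W=\ker\omega\subset\mathrm{Lie}(G)$.

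Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} says that, for a form of degree $D$ which is nonzero on $G$ and vanishes in this way, there is an abelian subvariety $H\neq G$ with
\[
T^{\dim W/(W\cap\mathrm{Lie}H)}\ll D^{\,n-\dim H}.
\]
If $H=0$, this reads $T^{n-1}\ll D^n$. If $H\ne0$, then $\mathrm{Lie}(H)\not\subset W$ by our assumption, and it reads $T\ll D$. Both contradict the choice of $\kappa$.
\end{proof}

\begin{theorem}\label{noncritical}
Assume {\rm (JL)}, and that $\pi_\p$ is a principal series. Then for all $\sigma$, $\cK$ and $\tau$ as in Section 1, the line $\Fil_\tau$ is not $\phi$-stable.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.4]{H81}, as recalled in \cite{Zh}, there is an abelian variety $A_f/F$ with an action, up to isogeny, of a field $K'\supset K_f$ of degree $\dim A_f$, such that
\[
H^1_{\text{\'et}}(A_{f,\Qb})\otimes_{K',\sigma}\Qpb\cong V_\sigma .
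\]
Here $\sigma$ has been extended to $K'$. Since $\pi_\p$ is a principal series, $A_f$ has potentially good reduction at $\p$. Stability under $\phi$ persists when $\cK$ is enlarged, so we may assume good reduction over $\cK$.

Put $A=A_f\otimes_{F,\tau}\Qb$. Then $D_\tau$ is the $\sigma$-eigenspace of $H^1_{\rm dR}(A)\otimes\Qpb$, and $\phi$ is induced by a Frobenius endomorphism $\mathrm{Fr}$ of $\bar A$. The line $\Fil_\tau$ is spanned by an invariant differential $\omega$ defined over $\Qb$.

By (F2), $A$ has no nonzero proper $K'$-stable abelian subvariety, and $\End^0_{K'}(A)=K'$. The largest abelian subvariety on which $\omega$ vanishes is $K'$-stable, so it is zero.

Suppose that $\phi\omega=\gamma\omega$. The eigenvalue $\gamma$ is algebraic. Apply Proposition \ref{subgroup} to $A\times A$, the graph of $\mathrm{Fr}$, and the differential $\mathrm{pr}_2^*\omega-\gamma\,\mathrm{pr}_1^*\omega$. We obtain homomorphisms $g_1,g_2:A\to G_1$ such that $\omega$ is a pullback under $g_2$ and
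\[
\bar g_1+\bar g_2\circ\mathrm{Fr}=0 .
\]
As $\omega$ vanishes on $\ker g_2$, this kernel is finite. So $g_2$ has a left inverse $g_3$ up to isogeny, and $-g_3g_1\in\End^0(A)$ lifts $\mathrm{Fr}$. This lift commutes with $K'$, because reduction is injective on endomorphisms. Hence it lies in $K'$, and $\phi$ is a scalar on $D_\tau$. But the eigenvalues of $\phi$ are distinct.
\end{proof}

\section{The main result and an application}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}(1), it suffices to show that the relevant $V_\sigma$ are not potentially split.

Suppose first that (JL) holds. If $\pi_\p$ is special, use Lemma \ref{local}(2). Otherwise use Theorem \ref{noncritical} and Lemma \ref{local}(4). This proves part 3, and hence all three parts in this case.

Suppose now that (JL) fails. Then $[F:\Q]$ is even, and $\pi_v=\pi(\mu_{1,v},\mu_{2,v})$ is a principal series at every finite place. There is a solvable totally real extension $F'/F$ over which the finitely many ramified $\mu_{i,v}$ become unramified \cite[Lemma 4.1.2]{CHT}. The character $\psi$ has finite order and is trivial at infinity, so we may also arrange that it becomes trivial over $F'$.

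Let $f'$ be the base change of $f$ to $F'$. By (F2), it is cuspidal and has no complex multiplication. It satisfies (U). It is not supersingular at a prime $\p'\mid\p$, since local norm groups have finite index. Its $p$-adic representations are the restrictions of the $V_\sigma$. By Theorem \ref{surface}, one of them is not potentially split at $\p'$. The corresponding $V_\sigma$ is then not potentially split at $\p$. This proves part 1, and part 2 follows from Lemma \ref{local}(3).
\end{proof}

\begin{remark}\label{sharp}
The elliptic curve $X_0(11)$ has no complex multiplication and has $a_{19}=0$. Over $\Qb_{19}$, its $19$-adic representation of $G_{\Q_{19}}$ is induced from the unramified quadratic extension. The prime $19$ is inert in $\Q(\sqrt2)$. So the base change to this field is a non CM form, supersingular at $19$, for which (Ind$_\lambda$) fails.
\end{remark}

\subsection{Application to local reducibility}

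When $F_\p\neq\Q_p$, a reducible crystalline representation of weight two need not be nearly ordinary, because its characters can have different weights at different embeddings. The next proposition rules this out for the forms considered here.

\begin{proposition}
Let $f$ be as in Theorem \ref{main}, with $\pi_\p$ a principal series. Assume that {\rm (JL)} holds or that $K_f=\Q$. Then no Hodge line $\Fil_\tau$ is $\phi$-stable. Moreover, for each $\lambda\mid p$, either $f$ is nearly ordinary at $(\p,\lambda)$, or $\rho_{f,\lambda}$ is absolutely irreducible on every open subgroup of $D_\p$.
\end{proposition}

\begin{proof}
Under (JL), the first assertion is Theorem \ref{noncritical}. If $K_f=\Q$, the representation has coefficients in $\Q_p$, so all the triples $(D_\tau,\phi,\Fil_\tau)$ come by extension of scalars from a single triple over $\cK$. If one Hodge line were stable, all would be. This contradicts Lemma \ref{local}(4) and Theorem \ref{main}(2).

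Now let $\ell\subset V_\sigma$ be a line stable under $G_\cK$, where $\cK/F_\p$ is Galois and sufficiently large. It gives a $\phi$-stable line in each $D_\tau$, which must differ from $\Fil_\tau$. So $\ell$ is crystalline with all weights zero, hence unramified. By indecomposability it is the only $G_\cK$-stable line, so it is stable under $D_\p$. Its dual is the quotient required in the definition of near ordinarity.
\end{proof}

\begin{thebibliography}{BGV}
\bibitem[BGV]{BGV} B. Balasubramanyam, E. Ghate and V. Vatsal, \emph{On local Galois representations associated to ordinary Hilbert modular forms}, Manuscripta Math. 142 (2013).
\bibitem[Be]{Be} P. Berthelot, \emph{Finitude et puret\'e cohomologique en cohomologie rigide}, Invent. Math. 128 (1997).
\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).
\bibitem[Bl]{Bl} D. Blasius, \emph{Elliptic curves, Hilbert modular forms, and the Hodge conjecture}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.
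\bibitem[BSW]{BSW} A. Burungale, C. Skinner and X. Wan, \emph{A refined non-vanishing of the $p$-adic logarithm of a rational point on an abelian variety}, arXiv:2603.20886.
\bibitem[Ca]{Ca} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).
\bibitem[CWE]{CWE} F. Castella and C. Wang-Erickson, \emph{Class groups and local indecomposability for non-CM forms}, with an appendix by H. Hida, arXiv:1807.02499.
\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).
\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es de Shimura}, Proc. Sympos. Pure Math. 33, part 2, 1979.
\bibitem[DS]{DS} N. Dogra and A. Saha, \emph{Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325.
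\bibitem[Dr]{Dr} V. Drinfeld, \emph{Elliptic modules}, Math. USSR Sbornik 23 (1974).
\bibitem[Em]{Em} M. Emerton, \emph{A $p$-adic variational Hodge conjecture and modular forms with complex multiplication}, preprint.
\bibitem[Gh]{Gh} E. Ghate, \emph{On the local behavior of ordinary modular Galois representations}, Progr. Math. 224, 2004.
\bibitem[GV]{GV} E. Ghate and V. Vatsal, \emph{On the local behaviour of ordinary $\Lambda$-adic representations}, Ann. Inst. Fourier 54 (2004).
\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.
\bibitem[H81]{H81} H. Hida, \emph{On abelian varieties with complex multiplication as factors of the Jacobians of Shimura curves}, Amer. J. Math. 103 (1981).
\bibitem[H13]{H13} H. Hida, \emph{Local indecomposability of Tate modules of non-CM abelian varieties with real multiplication}, J. Amer. Math. Soc. 26 (2013), 853--877.
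\bibitem[Ko]{Ko} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).
\bibitem[MR]{MR} V. K. Murty and D. Ramakrishnan, \emph{Period relations and the Tate conjecture for Hilbert modular surfaces}, Invent. Math. 89 (1987).
\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[Od]{Od} T. Oda, \emph{Periods of Hilbert modular surfaces}, Progr. Math. 19, 1982.
\bibitem[Ph]{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $SL(2)$}, Ann. of Math. 152 (2000).
\bibitem[Se]{Se} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.
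\bibitem[Sk]{Sk} C. Skinner, \emph{A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).
\bibitem[Ta]{Ta} R. Taylor, \emph{On Galois representations associated to Hilbert modular forms II}, in Elliptic curves, modular forms and Fermat's last theorem, International Press, 1995.
\bibitem[TX]{TX} Y. Tian and L. Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, arXiv:1410.2321.
\bibitem[Ts]{Ts} T. Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).
\bibitem[Wu]{Wu} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989).
\bibitem[Zh]{Zh} B. Zhao, \emph{Local indecomposability of Hilbert modular Galois representations}, Ann. Inst. Fourier 64 (2014); arXiv:1204.4007.
\end{thebibliography}

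\end{document}
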